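# Sums of negative powers of integrated processes: the critical exponent, long memory and heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain limit laws for $\sum_{t\le n}|x_t|^{-\alpha}$ and its signed versions for every $\alpha>0$, where $x_t$ is an integrated linear process. Long memory, antipersistence and infinite variance are allowed, and the innovations need not have a density. At the critical exponent $\alpha=1$ we also find the second-order term. Under Pötscher's assumptions, $\sum_{t\le n}1/x_t$ has exact order $\sqrt n$ and an explicit limit law.

## 1. Previous results and what is new

Let
$$x_t=x_0+w_1+\dots+w_t,\qquad w_t=\sum_{j\ge0}\phi_j\varepsilon_{t-j}.$$
The $\varepsilon_j$ are i.i.d. with characteristic function $\psi$, the series converges almost surely, and $x_0$ is independent of the innovations.

Pötscher [1] assumes that the innovations have mean zero, variance one and a density, that some power of $|\psi|$ is integrable, that $\sum|\phi_j|<\infty$, and that $\sigma=\sum\phi_j\neq0$. For $\alpha>0$ his main theorem reads
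$$\sum_{t\le n}|x_t|^{-\alpha}=\begin{cases}O_P(n^{\alpha/2}),&\alpha>1,\\ O_P(\sqrt n\log n),&\alpha=1,\\ O_P(n^{1-\alpha/2}),&\alpha<1.\end{cases}$$
He notes that the same bounds hold for signed sums. At $\alpha=1$ his upper and lower bounds differ by a logarithm.

The best related results I know are the following.

* Michel and de Jong [2] found the first-order limit at $\alpha=1$ for the absolute value and the positive part of a random walk.
* Sakarya and de Jong [3] found the limit of $n^{-\alpha/2}\sum|x_t|^{-\alpha}$ for $\alpha>1$, of its one-sided version, and of the values closest to zero. They work in the Brownian regime, with continuously distributed innovations and further regularity conditions.
* Jeganathan [4] allows long memory and heavy tails under Cramér's condition. He proves local time limits for $(R_n/n)\sum g(R_nx_t/b_n)$, where $g$ is integrable, $b_n$ is the scale of $x_n$, $R_n\to\infty$ and $R_n=o(n)$. Nonintegrable poles involve the excluded scale $R_n\asymp n$.
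* Related rare-event limits for random walks and for dynamical systems appear in [5, 6].

To my knowledge, the following results of this paper are new.

1. A second-order limit law at $\alpha=1$ (Theorem 1(b)), and the exact order and explicit limit of $\sum1/x_t$ (Theorem 2). These are new even for the Gaussian random walk.
2. The Poisson limit for the values closest to zero, and the limit laws for all $\alpha\ge1$, under long memory, antipersistence or infinite variance. The only smoothness assumed is Cramér's condition and the absence of atoms.
3. A mixed stable law for the fluctuations caused by the pole when $1/2<\alpha<1$ (Theorem 1(d)).

In the Brownian regime the first-order statements overlap with [2, 3]. Theorem 1(c) is of a known type and is included for completeness.

The proofs use the Fourier approach of Borodin and Ibragimov [7], a moment expansion in the manner of Kac, and a discrete form of Berman's local nondeterminism.

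## 2. Results

Put $a_l=\phi_0+\dots+\phi_l$, and $a_l=0$ for $l<0$. We assume throughout:

**(A)** The law of $\varepsilon_1$ has no atoms, and $\limsup_{|u|\to\infty}|\psi(u)|<1$.

**(B)** For some $B_n>0$, the sums $B_n^{-1}(\varepsilon_1+\dots+\varepsilon_n)$ converge to a nondegenerate $\beta$-stable law, $0<\beta\le2$. Moreover $|a_n|B_n\sim b_n$, where $b_n>0$ is regularly varying with index $H\in(0,1)$.

**(C)** The finite-dimensional distributions of $X_n(s)=x_{\lceil ns\rceil}/b_n$, $0<s\le1$, converge to those of a measurable process $X$.

Every law with a density satisfies (A), by the Riemann–Lebesgue lemma. Conditions (B) and (C) hold in the following cases.

* **Pötscher's setting.** Here $b_n=|\sigma|\sqrt n$ and $X$ is standard Brownian motion. Indeed, $w_t-\sigma\varepsilon_t$ has a continuous spectral density vanishing at zero, so its partial sums have variance $o(n)$.
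* **Random walks** attracted to a strictly $\beta$-stable law, $1<\beta\le2$. Here $H=1/\beta$ and $X$ is a stable Lévy process.
* **Fractional processes.** Let the innovations be attracted to a strictly $\beta$-stable law, symmetric if $\beta=1$. Let $\phi_0=1$ and $\phi_j=j^{H-1-1/\beta}\ell(j)$, with $\ell$ slowly varying and $H\ne1/\beta$. If $H<1/\beta$, assume $\sum\phi_j=0$. Then (B) follows from Karamata's theorem, and (C) holds with $X$ a linear fractional stable motion ([8], as stated in [4, Proposition 1]). For $\beta=2$ this is fractional Brownian motion.

Section 4 shows that $X$ has an occupation density $(L^x)_{x\in\mathbb R}$ on $[0,1]$ that is Hölder continuous in $L^2(P)$. Write $L=L^0$. In all three cases above, $L>0$ almost surely (Section 7).

Conditionally on $X$, let $N$ be a Poisson process on $\mathbb R$ with intensity $L\,dy$. Write $N(F)=\int F\,dN$. For $F\in L^1(\mathbb R)+L^2(\mathbb R)$, write $\widetilde N(F)=\int F\,(dN-L\,dy)$ for the compensated integral.

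Fix real numbers $c_+,c_-$, and set
$$f(x)=c_\pm|x|^{-\alpha}\quad(\pm x>0),\qquad f(0)=0,\qquad \bar c=c_++c_-,$$
$$S_n=\sum_{t=1}^nf(x_t),\qquad m_n=\frac n{b_n},\qquad D_n=\tfrac12\#\{1\le t\le n:|x_t|\le1\}.$$

**Theorem 1.** Assume (A)–(C).

**(a)** The point processes $N_n=\sum_{t=1}^n\delta_{m_nx_t}$ converge in law to $N$ in the vague topology. If $\alpha>1$, then $m_n^{-\alpha}S_n\Rightarrow N(f)$.

**(b)** If $\alpha=1$, then
$$\left(\frac{D_n}{m_n},\ \frac{S_n-\bar cD_n\log n}{m_n}\right)\Rightarrow\big(L,\ \Phi(f)+\Sigma(f)\big),$$
where
$$\Phi(f)=\int f(x)\big(L^x-L1_{|x|\le1}\big)dx,\qquad \Sigma(f)=N(f1_{|y|\le1})+\widetilde N(f1_{|y|>1}).$$
In particular, $S_n/(m_n\log n)\Rightarrow\bar cL$.

**(c)** If $0<\alpha<1$, then $n^{-1}b_n^\alpha S_n\Rightarrow\int_0^1f(X(s))\,ds$.

**(d)** If $1/2<\alpha<1$ and $H>1/3$, then
$$m_n^{-\alpha}\Big(\sum_{t=1}^nf(x_t)1_{|x_t|\le1}-D_n\int_{-1}^1f\Big)\Rightarrow\widetilde N(f).$$

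For $f(x)=1/x$ we have $\bar c=0$, and $\int(1-\cos(\theta/y))\,dy=\pi|\theta|$. Part (b) therefore gives
$$\frac1{m_n}\sum_{t=1}^n\frac1{x_t}\Rightarrow Y:=\mathrm{p.v.}\!\int_0^1\frac{ds}{X(s)}+\pi L\,\mathcal C,$$
where $\mathcal C$ is standard Cauchy and independent of $X$.

**Theorem 2.** If $X$ is a Lévy process with $Ee^{ivX(s)}=e^{-s|v|^\beta}$, $1<\beta\le2$, then
$$Ee^{i\theta Y}=\sum_{k\ge0}\frac{(-\lambda_\beta|\theta|)^k}{k!\,\Gamma(1+k(1-1/\beta))},\qquad\lambda_\beta=\frac{\pi}{\beta\sin(\pi/\beta)}.$$
If $X$ is standard Brownian motion, then $Y\overset d=\pi\cos\Theta/\xi$, where $\Theta$ is uniform on $(0,2\pi)$ and $\xi$ is an independent standard normal variable.

In particular, Pötscher's assumptions imply, even without his integrability condition on $\psi$,
$$\frac{|\sigma|}{\sqrt n\log n}\sum_{t=1}^n\frac1{|x_t|}\Rightarrow2|\xi|,\qquad\qquad \frac{|\sigma|}{\sqrt n}\sum_{t=1}^n\frac1{x_t}\Rightarrow\frac{\pi\cos\Theta}{\xi}.$$

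## 3. Fourier estimates

Constants $c,C>0$ may change from line to line, and $n$ is large. We use the uniform convergence theorem, Karamata's theorem and Potter's bounds for regularly varying functions [9]. After relabelling the innovations we may assume $a_0\ne0$. Then $x_t\neq0$ almost surely for $t\ge1$.

Put $p=\beta/2$. For all real $u$ and all $r\ge1$,
$$|\psi(u)|^r\le Ce^{-c|uB_r|^p}+e^{-cr}.\tag{1}$$
Indeed, by (B), $1-|\psi|$ is regularly varying at zero with index $\beta$, and $1-|\psi(1/B_r)|\asymp1/r$. Potter's bounds give $r(1-|\psi(u)|)\ge c|uB_r|^p$ for $1/B_r\le|u|\le u_0$, with $u_0$ small. For $|u|\ge u_0$, (A) bounds $|\psi|$ away from one. For $|u|\le1/B_r$ the bound is trivial.

The process $x_t-\sum_{q=1}^ta_{t-q}\varepsilon_q$ is independent of $(\varepsilon_q)_{q\ge1}$. Hence
$$\Big|E\exp\Big(i\sum_jv_jx_{t_j}/b_n\Big)\Big|\le\prod_{q\ge1}\Big|\psi\Big(\sum_jv_ja_{t_j-q}/b_n\Big)\Big|.\tag{2}$$

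Define
$$\omega_n(r,R)=\sup_{z_0,\dots,z_{r-1}\in\mathbb R}\int_{-R}^R\prod_{l=0}^{r-1}|\psi(va_l/b_n+z_l)|\,dv.$$
The supremum over shifts will absorb the memory of the process.

**Lemma 3.** There is a function $\tau$ with $\tau(z)\to0$ as $z\to\infty$ such that
$$\omega_n(r,R)\le Cb_n/b_r+CR\min\{e^{-cr},\tau(R/b_n)\}.\tag{3}$$
Also,
$$\prod_{l=0}^{r-1}|\psi(ua_l)|\le Ce^{-c|ub_r|^p}+Ce^{-cr}.\tag{4}$$

*Proof.* For large $r$, keep only the $r'=\lfloor r/2\rfloor$ factors with $r-r'\le l<r$. For these, $|a_l|B_{r'}\asymp b_r$. Bounding each factor by the largest one and using (1) gives (4). By (1) we also have
$$\int_{-R}^R|\psi(va_l/b_n+z_l)|^{r'}dv\le Cb_n/b_r+CRe^{-cr}.$$
Hölder's inequality gives the same bound for $\omega_n(r,R)$. For bounded $r$, both bounds are trivial.

Next keep only the factor $l=0$. With $\operatorname{sinc}z=\sin z/z$,
$$\frac1{2R}\int_{-R}^R|\psi(va_0/b_n+z_0)|^2dv\le E\big|\operatorname{sinc}\big(a_0(\varepsilon_1-\varepsilon_2)R/b_n\big)\big|=:\tau(R/b_n)^2.$$
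Since $P(\varepsilon_1=\varepsilon_2)=0$, we have $\tau(z)\to0$. By Cauchy–Schwarz, $\omega_n(r,R)\le2R\tau(R/b_n)$. The two bounds on $\omega_n$ give (3). ∎

Fix $K>0$. Since $m_n\to\infty$, we have $\sum_r\min\{e^{-cr},\tau(Km_n)\}\to0$. So (3) and Karamata's theorem give
$$\limsup_n\frac1n\sum_{1\le r\le\delta n}\omega_n(r,Kn)\le C\delta^{1-H},\qquad0<\delta\le1.\tag{5}$$

### Small balls

Put $y_t=m_nx_t$ and $T_n=\lceil\log^2n\rceil$.

**Lemma 4.**

(i) $P(\min_{1\le t\le T_n}|x_t|\le T_n^{-2})\to0$.

(ii) For every interval $I$ with $|I|\ge1/n$, we have $\sum_{T_n<t\le n}P(y_t\in I)\le C|I|$.

*Proof.* Esseen's concentration inequality, followed by (2) and (3), gives
$$\sup_zP(|x_t-z|\le h)\le Ch\int_{-1/h}^{1/h}|Ee^{iux_t}|\,du\le\frac{Ch}{b_t}+C\min\{e^{-ct},\tau(1/h)\}.$$
For (i), take $h=T_n^{-2}$ and sum over $t\le T_n$. For (ii), take $h=|I|/m_n$ and use $\sum_{t\le n}1/b_t\le Cm_n$ and $\sum_{t>T_n}e^{-ct}\le C/n$. ∎

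### Second moments

Put
$$Z_n(v)=\frac1n\sum_{t=1}^ne^{ivx_t/b_n},\qquad Z_n[\mu]=\int\mu(v)Z_n(v)\,dv.$$
Fix $\kappa\in(0,1/2)$ with $1+2\kappa<1/H$.

**Lemma 5.** If $\mu$ is bounded and supported in $[-n,n]$, then
$$E|Z_n[\mu]|^2\le C\|\mu\|_\infty\int|\mu|G_n,\qquad G_n(v)=\frac1n\Big(1+\sum_{r=1}^ne^{-c|vb_r/b_n|^p}\Big).\tag{6}$$
In particular, if $R\ge1$, $R'\le n$ and $|\mu(v)|\le\min(1,|v|/R)1_{|v|\le R'}$, then
$$\|Z_n[\mu]\|_2\le C\big(R^{-\kappa}+(R'/n)^{1/2}\big).\tag{7}$$

*Proof.* We have
$$E|Z_n[\mu]|^2\le\frac2{n^2}\sum_{1\le s\le t\le n}\iint|\mu(v)\mu(v')|\,\big|Ee^{i(vx_t-v'x_s)/b_n}\big|\,dv'dv.$$
In (2), the factors with $s<q\le t$ do not involve $v'$, and their product is bounded by (4) with $r=t-s$. The factors with $q\le s$ have $v'$-integral over $[-n,n]$ at most $\omega_n(s,n)$. Summing over $t-s$, and then over $s$ using (5), proves (6).

Potter's bounds give $b_r/b_n\ge c(r/n)^{1/(1+2\kappa)}$ for $r\le n$. Comparing the sum with an integral yields
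$$G_n(v)\le C/n+C(1+|v|)^{-1-2\kappa},$$
and (7) follows. ∎

### Several time points

Let $V_n=\sum_l\theta_lX_n(s'_l)$ be a fixed finite real linear combination, and let $V$ be the same combination for $X$. Put
$$\varphi_n^V(s,v)=E\exp\Big(iV_n+i\sum_{j=1}^kv_jX_n(s_j)\Big),$$
and define $\varphi^V$ in the same way from $X$. Let $\Delta_k=\{0<s_1<\dots<s_k\le1\}$. Write $t_j=\lceil ns_j\rceil$ and $s_0=t_0=0$. Let $\Delta_{k,n}$ be the subset of $\Delta_k$ on which the $t_j$ are distinct.

**Lemma 6.** Fix $K>0$.

(i) For $s\in\Delta_{k,n}$,
$$\int_{[-Kn,Kn]^k}|\varphi_n^V(s,v)|\,dv\le\prod_{j=1}^k\omega_n(t_j-t_{j-1},Kn).$$

(ii) For every $\eta>0$ there are $C_\eta,n_\eta$ such that, for all $k\ge1$ and $n\ge n_\eta$,
$$\int_{\Delta_{k,n}}\int_{[-Kn,Kn]^k}|\varphi_n^V|\,dv\,ds\le C_\eta\eta^k.$$

(iii) For almost every $s\in\Delta_k$, the functions $v\mapsto|\varphi_n^V(s,v)|1_{[-Kn,Kn]^k}(v)$ have, for large $n$, a common integrable majorant.

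*Proof.* (i) In (2), the block of factors with $t_{j-1}<q\le t_j$ depends only on $v_j,\dots,v_k$. Its integral over $v_j$ is at most $\omega_n(t_j-t_{j-1},Kn)$, because the other variables and $V_n$ only produce shifts. Integrate in the order $v_1,\dots,v_k$.

(ii) The gaps $t_j-t_{j-1}$ sum to at most $n$. So, for any $\lambda>0$, (i) bounds the integral by
$$e^\lambda\Big(\frac1n\sum_{r=1}^ne^{-\lambda r/n}\omega_n(r,Kn)\Big)^k.$$
By (5), the bracket has upper limit at most $C(\delta^{1-H}+e^{-\lambda\delta})$. Choose $\delta$ and then $\lambda$ to make this smaller than $\eta$.

(iii) For almost every $s$, the $s_j$ differ from the $s'_l$. Merging the two lists of times, it suffices to prove that, for fixed $s\in\Delta_k$ and large $n$,
$$|\varphi_n^0(s,v)|\le Ce^{-c|v|^p}+e^{-cn},\qquad|v|=\max_j|v_j|.\tag{8}$$
Indeed, $e^{-cn}\le e^{-c|v|/K}$ on $[-Kn,Kn]^k$.

Choose $\delta>0$ so that all gaps $t_j-t_{j-1}$ exceed $2\delta n$, and put $r=\lfloor\delta n\rfloor$. There is $Q\ge1$ with
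$$Q^{-1}\le|a_l|B_r/b_n\le Q\qquad(\delta n\le l\le n).$$
Put $\gamma=1/(2kQ^2)$, and let $j$ be the largest index with $|v_j|\ge\gamma^j|v|$. Then $|v_l|\le\gamma|v_j|$ for $l>j$. For each of the $r$ indices $t_{j-1}<q\le t_{j-1}+r$,
$$B_r\Big|\sum_{l\ge j}v_la_{t_l-q}/b_n\Big|\ge|v_j|(Q^{-1}-k\gamma Q)\ge\frac{\gamma^k|v|}{2Q}.$$
Now (1) and (2) give (8). ∎

## 4. Local time and the Poisson limit

We use the convention $\hat g(v)=(2\pi)^{-1}\int g(y)e^{-ivy}dy$. Fix an even Schwartz function $\zeta\ge0$ with $\int\zeta=1$ and $\hat\zeta$ supported in $[-1,1]$. Write
$$\zeta_R(x)=R\zeta(Rx),\qquad U_n(h)=\int_0^1h(X_n(s))\,ds,\qquad U(h)=\int_0^1h(X(s))\,ds.$$
Let $Z(v)=\int_0^1e^{ivX(s)}ds$ and $Z[\mu]=\int\mu Z$.

Lemma 6(ii), (C) and Fatou's lemma give, for every $\eta>0$,
$$\int_{\Delta_k}\int_{\mathbb R^k}|\varphi^V|\,dv\,ds\le C_\eta\eta^k.\tag{9}$$
Consider
$$L_R^x=U(\zeta_R(\cdot-x))=Z[e^{-ivx}\hat\zeta(v/R)].$$
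Expand the even moments of $L_R^x-L_{R'}^x$, and apply dominated convergence using (9). This shows that, as $R\to\infty$, $L_R^x$ converges in every $L^k(P)$, uniformly in $x$, to a limit $L^x\ge0$. The same expansion gives $\sup_x\|L^x\|_2<\infty$ and
$$E[e^{iV}L^k]=\frac{k!}{(2\pi)^k}\int_{\Delta_k}\int_{\mathbb R^k}\varphi^V\,dv\,ds.\tag{10}$$
By (9) and (10), $L$ has all exponential moments.

For bounded, compactly supported $\mu$, (C) and bounded convergence give $\|Z_n[\mu]\|_2\to\|Z[\mu]\|_2$. Apply (7) to $\frac12(e^{-ivx}-e^{-ivx'})\hat\zeta(v/R)$ for $|x-x'|\le1$, and let $n\to\infty$ and then $R\to\infty$. Together with the uniform bound, this gives
$$\|L^x-L^{x'}\|_2\le C|x-x'|^\kappa\qquad(x,x'\in\mathbb R).\tag{11}$$
Take a jointly measurable version. For continuous, compactly supported $h$,
$$\int h(x)L^x\,dx=\lim_RU(h*\zeta_R)=U(h).$$
Thus $L^x$ is almost surely an occupation density. By (11) and $\int L^xdx=1$, the integral defining $\Phi(f)$ converges absolutely almost surely.

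**Proposition 7.** Let $F$ be a real Borel function, continuous almost everywhere, with $F(y)=O(|y|^{-a})$ at infinity for some $a>1$. Let $h_1,\dots,h_d$ be bounded and continuous. Then
$$\big(N_n(F),U_n(h_1),\dots,U_n(h_d)\big)\Rightarrow\big(N(F),U(h_1),\dots,U(h_d)\big).$$

Note that $F$ need not be bounded or integrable near zero.

*Proof. Step 1.* Let $g$ be a continuous, integrable complex function with $\hat g$ supported in $[-K,K]$. We claim that
$$E\Big[e^{iV_n}\prod_{t=1}^n(1+g(y_t))\Big]\to E\Big[e^{iV}\exp\Big(L\int g\Big)\Big].\tag{12}$$
We have $g(y_t)=n^{-1}\int\hat g(v/n)e^{ivx_t/b_n}dv$. When the product is expanded, the terms of degree $k$ sum to
$$I_{n,k}=\int_{\Delta_{k,n}}\int_{[-Kn,Kn]^k}\prod_{j=1}^k\hat g(v_j/n)\,\varphi_n^V(s,v)\,dv\,ds.$$
By (C) and Lemma 6(iii), the inner integral converges for almost every $s$ to $\hat g(0)^k\int\varphi^V(s,v)\,dv$.

On the set where all $s_j-s_{j-1}\ge\delta$, the inner integral is uniformly bounded, by Lemma 6(i) and (3). The remaining $s$ contribute at most $C_k\delta^{1-H}+o(1)$, by Lemma 6(i) and (5). Letting $\delta\to0$ and using (9) and (10), we get
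$$I_{n,k}\to\frac{(\int g)^k}{k!}E[e^{iV}L^k].$$
Lemma 6(ii), with $\eta\|\hat g\|_\infty<1$, justifies summing over $k$. This proves (12).

*Step 2.* Now let $g=e^{iF}-1$ and $g_K=g*\zeta_K$. Step 1 applies to $g_K$, and $\int g_K=\int g$. Since $|1+g|=1$ and $|1+g_K|\le1$,
$$\Big|\prod_t(1+g(y_t))-\prod_t(1+g_K(y_t))\Big|\le\min\Big\{2,\sum_t|g-g_K|(y_t)\Big\}.$$
The function $|g-g_K|$ is bounded, continuous almost everywhere, and $O(|y|^{-a})$ at infinity. By Lemma 4(i), the sum over $t\le T_n$ tends to zero in probability. By Lemma 4(ii), the mean of the remaining sum is at most $C$ times the upper Riemann sum of $|g-g_K|$ with mesh $1/n$.

The mean of the right side therefore has upper limit at most $C\int|g-g_K|$, which tends to zero as $K\to\infty$. So (12) holds for $g$. By the exponential formula for Poisson processes, it says that
$$Ee^{iV_n+iN_n(F)}\to Ee^{iV+iN(F)}.$$

*Step 3.* Applying Step 2 to all real multiples of $F$ shows that $N_n(F)$ converges jointly with the finite-dimensional distributions of $X_n$. Hence $E[e^{iN_n(F)}\prod_{j\le k}h(X_n(s_j))]$ converges for every bounded continuous $h$. Integrating over $s\in(0,1]^k$ gives
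$$E[e^{iN_n(F)}U_n(h)^k]\to E[e^{iN(F)}U(h)^k].$$
Since $|U_n(h)|\le\|h\|_\infty$, we may sum the exponential series. Taking multiples of $F$ and linear combinations of the $h_j$ completes the proof. ∎

## 5. Proof of Theorem 1

We repeatedly use the following standard fact. Suppose that $Y_{n,A}\Rightarrow Y_A$ for each $A$, that $Y_A\Rightarrow Y_\infty$, and that $\lim_A\limsup_nP(|Y_n-Y_{n,A}|>\eta)=0$ for every $\eta>0$. Then $Y_n\Rightarrow Y_\infty$.

### Part (a)

Proposition 7 for continuous, compactly supported $F$ gives $N_n\Rightarrow N$. For $\alpha>1$ it also applies to $F=f$, and $N_n(f)=m_n^{-\alpha}S_n$. ∎

### Part (c)

The normalized sum equals $U_n(f)$. Choose a bounded continuous $h$ with $|h|\le|f|$ and $h=f$ outside $[-\eta,\eta]$. Then $U_n(h)\Rightarrow U(h)$. Also $E|U(f-h)|\le C\eta^{1-\alpha}$, because $\sup_xEL^x<\infty$. Finally,
$$|U_n(f-h)|\le Cn^{\alpha-1}\sum_t|y_t|^{-\alpha}1_{|y_t|\le\eta n}.$$
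By Lemma 4, with probability tending to one, $|y_t|>1$ for $t\le T_n$ and $|y_t|>1/n$ for $T_n<t\le n$. On this event the first group contributes at most $Cn^{\alpha-1}T_n\to0$. The second group, restricted to this event, has mean at most $C\eta^{1-\alpha}$, by Lemma 4(ii) on dyadic intervals. Let $\eta\to0$. ∎

### A smoothing bound

Let $g$ be bounded and $C^1$ away from $\pm1$, with $|g'(x)|\le C(1+|x|)^{-a}$ for some $a>1$. Then, for $1\le K\le m_n$,
$$E\sum_{t=1}^n|g-g*\zeta_K|(x_t)\le C(T_n+m_n/K).\tag{13}$$
To see this, write $g$ as the sum of two step functions and a Lipschitz function. This gives
$$|g-g*\zeta_K|(x)\le C\big(1+K\big||x|-1\big|\big)^{-2}+CK^{-1}(1+|x|)^{-a}.$$
The suprema of this bound over the intervals $[j/K,(j+1)/K]$, $j\in\mathbb Z$, sum to at most $C$. By Lemma 4(ii), each such interval has at most $Cm_n/K$ expected visits during $T_n<t\le n$. This proves (13).

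### Part (b)

Let $\varrho$ be a real Schwartz function with $\hat\varrho$ supported in $[-1,1]$, and put $\varrho_R(x)=R\varrho(Rx)$. We first show that, for $1\le R\le n$,
$$E\Big|U_n(\varrho_R)-\frac{D_n}{m_n}\int\varrho\Big|\le C\big(R^{-\kappa}+(R/n)^{1/2}+n^{-c}\big).\tag{14}$$

Let $\chi=\frac121_{[-1,1]}$ and $\chi_n=\chi*\zeta_{\sqrt{m_n}}$. By (13), replacing $D_n/m_n$ by $m_n^{-1}\sum_t\chi_n(x_t)$ costs $O(n^{-c})$ in mean. After this replacement, the difference in (14) is $Z_n[\mu]$ with
$$\mu(v)=\hat\varrho(v/R)-\hat\chi_n(v/b_n)\int\varrho.$$
We have $\mu(0)=0$, and $\hat\varrho$ and $\hat\chi_n$ are bounded and Lipschitz, uniformly in $n$. Hence
$$|\mu(v)|\le C\min\{1,|v|/\min(R,b_n)\}.$$
Also, $\mu$ vanishes for $|v|>\max(R,n/\sqrt{m_n})$. Now (7) proves (14).

Choose $\varrho(z)=(\gamma_1+\gamma_2z)\zeta(z)$ with constants such that $\int_0^\infty\varrho=c_+$ and $\int_{-\infty}^0\varrho=c_-$. Then $\int\varrho=\bar c$, and
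$$f(x)=\int_0^\infty\varrho(Rx)\,dR\qquad(x\ne0).$$
For $A\ge2$ put
$$h_A(x)=\int_0^A\varrho(Rx)\,dR,\qquad F_A(y)=\int_{1/A}^\infty\varrho(Ry)\,dR\quad(y\neq0),$$
and $F_A(0)=0$. The function $h_A$ is bounded and continuous, and $F_A$ satisfies the hypotheses of Proposition 7. Both are bounded by $C/|\cdot|$, uniformly in $A$, and both converge to $f$ away from zero as $A\to\infty$.

We have $S_n/m_n=U_n(f)$. Splitting the integral for $f$ at $R=A$ and $R=n/A$ gives the exact identity
$$\frac{S_n-\bar cD_n\log n}{m_n}=U_n(h_A)+N_n(F_A)-2\bar c\,\frac{D_n}{m_n}\log A+\int_A^{n/A}\Big(U_n(\varrho_R)-\bar c\frac{D_n}{m_n}\Big)\frac{dR}R.$$
By (14), the last integral has $L^1(P)$ norm at most $C(A^{-\kappa}+A^{-1/2}+n^{-c}\log n)$.

By (14) applied to $\zeta$, we may replace $D_n/m_n$ by $U_n(\zeta_A)$, with mean error at most $CA^{-\kappa}+o(1)$. After this replacement Proposition 7 applies. In the limit we may replace $U(\zeta_A)$ by $L$, with mean error at most $CA^{-\kappa}$, by (11). Since $A^{-\kappa}\log A\to0$, it remains to prove that, as $A\to\infty$,
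$$U(h_A)+N(F_A)-2\bar cL\log A\to\Phi(f)+\Sigma(f)\quad\text{in probability}.$$

The left side equals
$$\Phi(h_A)+\Sigma(F_A)+L\Big(\int_{|x|\le1}h_A+\int_{|y|>1}F_A-2\bar c\log A\Big).$$
Dominated convergence gives $\Phi(h_A)\to\Phi(f)$. The process $N$ has finitely many points in $[-1,1]$, and $F_A\to f$ in $L^2(\{|y|>1\})$. Hence $\Sigma(F_A)\to\Sigma(f)$ in probability. Finally, Fubini's theorem gives
$$\int_{|x|\le1}h_A=\int_0^A\Big(\int_{|z|\le R}\varrho\Big)\frac{dR}R,\qquad\int_{|y|>1}F_A=\int_{1/A}^\infty\Big(\int_{|z|>R}\varrho\Big)\frac{dR}R.$$
The range $1/A\le R\le A$ contributes exactly $2\bar c\log A$ to the sum of these two integrals. The other ranges contribute $o(1)$. ∎

### Part (d)

Put $d=(f-\frac12\int_{-1}^1f)1_{[-1,1]}$. The statistic is $m_n^{-\alpha}\sum_td(x_t)$. We have
$$|\hat d(u)|\le C\min(|u|,|u|^{\alpha-1}).$$
The first bound follows from $\int d=0$. For the second, split the integral at $|x|=1/|u|$ and integrate by parts.

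Fix $A\ge1$, and put $K=m_n/A$ and $g=f-d$. Decompose
$$d=d*\zeta_K+(f-f*\zeta_K)-(g-g*\zeta_K).$$
By (13), the third term contributes at most $Cm_n^{-\alpha}(T_n+A)\to0$ in mean.

The first term contributes $m_n^{1-\alpha}Z_n[\mu]$, where $|\mu(b_nu)|\le|\hat d(u)|1_{|u|\le K}$. Choose $\nu\in(1/H,3)$. Since $b_r\ge cr^{1/\nu}$,
$$G_n(b_nu)\le Cn^{-1}(1+|u|^{-\nu}).$$
By (6), the part of $Z_n[\mu]$ coming from $M/2<|u|\le M$ has second moment at most
$$Cm_n^{-1}M^{3-\nu}\quad(M\le1),\qquad Cm_n^{-1}M^{2\alpha-1}\quad(M\ge1).$$
Summing the $L^2$ norms over $M=2^{-j}K$, $j\ge0$, gives
$$m_n^{1-\alpha}\|Z_n[\mu]\|_2\le Cm_n^{1/2-\alpha}K^{\alpha-1/2}=CA^{1/2-\alpha}.$$

By homogeneity, the second term contributes $N_n(F_A)$, where now $F_A=f-f*\zeta_{1/A}$. The mean value theorem and the rapid decay of $\zeta$ give $F_A(y)=O(|y|^{-1-\alpha})$ at infinity. Hence $N_n(F_A)\Rightarrow N(F_A)$, by Proposition 7.

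The function $f-f(\cdot-z)$ has integral zero and $L^1$ norm $C|z|^{1-\alpha}$. By Fubini's theorem $\int F_A=0$, so $N(F_A)=\widetilde N(F_A)$. Moreover,
$$\|f-F_A\|_{L^2(\mathbb R)}=A^{1/2-\alpha}\|f*\zeta\|_{L^2(\mathbb R)}\to0.$$
Thus $\widetilde N(F_A)\to\widetilde N(f)$ in probability. Let $A\to\infty$. ∎

## 6. Proof of Theorem 2

The law of the principal value was studied by Biane and Yor [10] and by Fitzsimmons and Getoor [11]. The following moment calculation is in the spirit of [11].

For $\eta>0$ put
$$W_\eta=\int_0^\infty e^{-\eta v}Z(v)\,dv=\int\frac{\eta+ix}{\eta^2+x^2}L^x\,dx.$$
This variable is bounded and has nonnegative real part. By (11), $W_\eta\to\pi L+i\Phi(1/x)$ in probability as $\eta\to0$. For $\theta>0$, averaging over the Cauchy variable gives
$$Ee^{-i\theta Y}=\lim_{\eta\to0}Ee^{-\theta W_\eta}=\sum_{k\ge0}(-\theta)^kJ_k,\qquad J_k=\int_{\Delta_k}\int_{(0,\infty)^k}\varphi^0\,dv\,ds,$$
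with $J_0=1$. The passage to the limit in the series is justified by (9).

Substitute $r_j=s_j-s_{j-1}$ and $z_j=v_j+\dots+v_k$. Then $\varphi^0=\exp(-\sum r_jz_j^\beta)$, and the region of integration becomes
$$z_1>\dots>z_k>0,\qquad r_j>0,\qquad\textstyle\sum r_j\le1.$$
After integration over $r$, the integrand is symmetric in $z$. We may therefore drop the ordering of the $z_j$ and divide by $k!$. Dirichlet's integral and the reflection formula give
$$J_k=\frac{\Gamma(1+1/\beta)^k}{k!}\int\prod_jr_j^{-1/\beta}\,dr=\frac{\lambda_\beta^k}{k!\,\Gamma(1+k(1-1/\beta))}.$$
The resulting characteristic function is real, hence even. This proves the first assertion.

For standard Brownian motion, $z^\beta$ is replaced by $z^2/2$, and the formula holds with $\beta=2$ and the constant $\pi/\sqrt2$ in place of $\lambda_\beta$. Let $\mathcal E$ be a standard exponential variable independent of everything else. Since $E\mathcal E^{k/2}=\Gamma(1+k/2)$, termwise integration gives
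$$E\exp\big(i\theta\sqrt{2\mathcal E}\,Y\big)=e^{-\pi|\theta|}.$$
The variable $\sqrt{2\mathcal E}\cos\Theta$ is standard normal, and a ratio of independent standard normal variables is standard Cauchy. So the same identity holds with $\pi\cos\Theta/\xi$ in place of $Y$.

This identity determines the law of $Y$. Indeed, if $\varphi_Y$ is its characteristic function, the left side equals
$$\frac1{2\theta^2}\int_0^\infty e^{-u/(2\theta^2)}\varphi_Y(\sqrt u)\,du\qquad(\theta>0),$$
and Laplace transforms are unique. ∎

## 7. Sharpness

**The rates are exact.** For $f=|x|^{-\alpha}$, the first-order limits in Theorem 1 are almost surely finite and positive as soon as $L>0$ almost surely. For Brownian motion, $L\overset d=|\xi|$.

In the other examples of Section 2, $X$ is a self-similar process driven by a strictly stable Lévy process. Let $L_t$ be its local time at zero on $[0,t]$. The events $\{L_t>0\}$ increase with $t$ and have equal probability, so they coincide almost surely. Thus $\{L>0\}$ is invariant under the scaling flow of the driving process. That flow is mixing, so the event has probability zero or one.

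The strictly stable law of $X(1)$ has a positive density at zero. This is automatic for $\beta\ge1$. For $\beta<1$, the moving-average kernel takes both signs, so the law is not one-sided. By (10) with $k=1$, $EL>0$. Hence $L>0$ almost surely.

**Cramér's condition cannot simply be dropped.** Consider the random walk from zero with steps distributed as $\sum_{j\ge1}\eta_j/q_j$. Here the $\eta_j$ are independent fair signs, and the integers $q_j$ are chosen inductively, starting from $q_1=1$.

Given $q_1,\dots,q_j$, the walk with steps truncated after $j$ terms is a recurrent lattice walk. Choose $n_j\ge j$ so that it returns to zero by time $n_j$ with probability at least $1-1/j$. Then choose $q_{j+1}\ge\max(3q_j,2n_je^{n_j})$.

The full step law is bounded, centred and atomless, so (B) and (C) hold with a Brownian limit. At a return time $t\le n_j$ of the truncated walk, $|x_t|\le2n_j/q_{j+1}\le e^{-n_j}$. Therefore, for every $\alpha>0$,
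$$P\Big(\sum_{t\le n_j}|x_t|^{-\alpha}\ge e^{\alpha n_j}\Big)\to1,$$
and no polynomial bound holds.

## References

1. B. M. Pötscher, On the order of magnitude of sums of negative powers of integrated processes, *Econometric Theory* 29 (2013); arXiv:1101.3902.
2. J. Michel and R. M. de Jong, The sum of the reciprocal of the random walk, *Econometric Theory* 36 (2020).
3. N. Sakarya and R. M. de Jong, Negative powers of integrated processes, *Econometric Theory* 38 (2022), 339–369.
4. P. Jeganathan, Convergence of functionals of sums of r.v.s to local times of fractional stable motions, *Ann. Probab.* 32 (2004), 1771–1795.
5. F. Pène, B. Saussol and R. Zweimüller, Recurrence rates and hitting-time distributions for random walks on the line, *Ann. Probab.* 41 (2013).
6. D. Bansard-Tresse, The fractional Poisson process and other limit point processes for rare events in infinite ergodic theory, arXiv:2411.19337.
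7. A. N. Borodin and I. A. Ibragimov, *Limit Theorems for Functionals of Random Walks*, Proc. Steklov Inst. Math. 195 (1995).
8. Y. Kasahara and M. Maejima, Weighted sums of i.i.d. random variables attracted to integrals of stable processes, *Probab. Theory Related Fields* 78 (1988).
9. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
10. P. Biane and M. Yor, Valeurs principales associées aux temps locaux browniens, *Bull. Sci. Math.* 111 (1987), 23–101.
11. P. J. Fitzsimmons and R. K. Getoor, On the distribution of the Hilbert transform of the local time of a symmetric Lévy process, *Ann. Probab.* 20 (1992).
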